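\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\DeclareMathOperator{\algrank}{algrank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}

\title{A Short Construction of Faithful Homomorphisms\\ over Fields of Finite Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

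\begin{document}
\maketitle

\begin{abstract}
Chatterjee and Saptharishi~\cite{CS19} constructed explicit faithful homomorphisms in finite characteristic for sparse polynomials, and for products of variable-disjoint multilinear sparse polynomials, when the algebraic rank and the inseparable degree are bounded. Their proof combines the algebraic independence criterion of Pandey, Saxena and Sinhababu~\cite{PSS18} with a purpose-built rank condenser.

We give a self-contained proof that needs neither the criterion nor a condenser. It consists of a first-order Taylor expansion, a comparison of ranks and a count of monomials. It treats both classes at once and does not use multilinearity. The resulting maps are faithful over their coefficient field $\F(s)$ as well as over $\F$.
\end{abstract}

\section{Introduction}

Polynomials in $\F[\vx]=\F[x_1,\dots,x_n]$ are \emph{algebraically independent} over $\F$ if they satisfy no nonzero polynomial relation with coefficients in $\F$. The \emph{algebraic rank} of $\vf=\{f_1,\dots,f_m\}$, written $\algrank_\F(\vf)$, is the size of a largest independent subset. It equals the transcendence degree of $\F(\vf)$ over $\F$. When the rank is $k\ll n$, one would like an explicit substitution that leaves about $k$ variables and does not lower the rank.

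\subsubsection*{Faithful homomorphisms and identity testing}

Such substitutions were introduced by Beecken, Mittmann and Saxena~\cite{BMS13}.

\begin{definition}
Let $\K$ be an extension field of $\F$. An $\F$-algebra homomorphism $\Phi:\F[\vx]\to\K[\vy]$ is \emph{$\F$-faithful} for $\vf$ if $\algrank_\F\Phi(\vf)=\algrank_\F(\vf)$. It is \emph{$\K$-faithful} for $\vf$ if $\algrank_\K\Phi(\vf)=\algrank_\F(\vf)$.
\end{definition}

The second property implies the first. Indeed, $\Phi$ preserves relations over $\F$, and these are also relations over $\K$, so
\begin{equation}\label{eq:ranks}
\algrank_\K\Phi(\vf)\;\le\;\algrank_\F\Phi(\vf)\;\le\;\algrank_\F(\vf).
\end{equation}
A faithful map keeps every nonzero polynomial $C(f_1,\dots,f_m)$ nonzero, so it reduces polynomial identity testing (PIT) for such compositions to the case of few variables. In zero or large characteristic, the Jacobian criterion gives explicit faithful maps for many classes of polynomials~\cite{BMS13,ASSS16}.

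\subsubsection*{The finite characteristic setting}

In small characteristic, independent polynomials can have a singular Jacobian. Pandey, Saxena and Sinhababu~\cite{PSS18} gave a replacement criterion whose cost depends on the \emph{inseparable degree} of $\vf$ (Definition~\ref{def:insep}). Chatterjee and Saptharishi~\cite{CS19} used it to prove the following. If the rank $k$ and the inseparable degree are bounded by a constant, then one can construct a polynomial-size list of maps $\F[\vx]\to\F(s)[y_0,\dots,y_k]$ that contains an $\F$-faithful one, provided that
\begin{itemize}
\item every $f_i$ is sparse, or
\item every $f_i$ is a product of variable-disjoint, multilinear, sparse polynomials.
\end{itemize}
We give a short proof of this theorem in a slightly stronger form. A polynomial is \emph{$\sigma$-sparse} if it has at most $\sigma$ monomials.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and let $k,t$ be constants. Given $n,\sigma,d\ge1$, one can construct in time $\poly(n,\sigma,\log d)$ a list of homomorphisms $\Phi:\F[\vx]\to\F[s][y_1,\dots,y_k]$ with the following property.

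Suppose that $f_1,\dots,f_m\in\F[\vx]$ have degree at most $d$, algebraic rank $k$ and inseparable degree at most $t$, and that each $f_i$ is a product of variable-disjoint $\sigma$-sparse polynomials. Then some $\Phi$ in the list is $\F(s)$-faithful, and hence $\F$-faithful, for $\{f_1,\dots,f_m\}$.
\end{theorem}

A sparse polynomial is a product with one factor, so this covers both settings above. If only an upper bound on $k$ is known, one concatenates the lists for all ranks up to that bound. The hitting sets of~\cite{CS19} follow as well.

\begin{corollary}\label{cor:pit}
Consider all polynomials $C(f_1,\dots,f_m)$, where $\vf$ is as in Theorem~\ref{thm:main} and $C$ is a polynomial over $\F$ of degree at most $\Delta$. This class has an explicit hitting set of size $\poly(n,\sigma,d,\Delta)$, over an extension field if $\F$ is too small.
\end{corollary}

\subsubsection*{Comparison with earlier work}

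To our knowledge, the proof in~\cite{CS19} is the only earlier one. It assumes that the images $\Phi(f_i)$ are dependent and applies one direction of the criterion of~\cite{PSS18} to them. It then pulls the resulting relation back through a chain rule, and reaches a contradiction using the other direction of the criterion and a rank condenser for Vandermonde-like matrices. The pulled-back relation must be free of $s$, which is why the maps are only shown to be $\F$-faithful. The problem of obtaining $\F(s)$-faithful maps was left open there.

We work in the forward direction: we write down a certificate of independence and specialise it. This removes the criterion, the chain rule and the condenser from the argument.

Several of our ingredients are due to others.
\begin{itemize}
\item Up to translating variables and leaving $s$ formal, our maps are the Kronecker-inspired maps of \cite[Section~3.1]{BMS13}. In small characteristic, the analysis there gives a polynomial-size list when the degrees are bounded. Mittmann, Saxena and Scheiblechner~\cite{MSS14} also keep $k$ variables and fix the rest, at a cost exponential in the sparsity.
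\item The idea of recovering powers of the variables from truncated Taylor expansions (Lemma~\ref{lem:taylor}) comes from the proof of the criterion in~\cite{PSS18}.
\item An $n$-variate version of our matrix $M$, and the plan of keeping its minors nonzero, appear in~\cite{CS19}. Pulling the irrelevant factors out of a minor is from~\cite{ASSS16,CS19}.
\item Lemma~\ref{lem:sparse} is the standard hashing argument for sparse polynomials~\cite{KS01,AB03}.
\end{itemize}
Our contribution is the short route between these ingredients given by Lemma~\ref{lem:recipe}. Everything needed for Theorem~\ref{thm:main}, beyond textbook facts, is proved below.

\subsection{Proof overview}

Let $t$ be the inseparable degree. Its definition singles out a set $T$ of $k$ variables. We shift only these, replacing $x_j$ by $x_j+y_j$ for $j\in T$.

\begin{description}
\item[Step 1.] For each $j\in T$, some polynomial in the shifted $f_i$, with coefficients in $\F(\vx)$, equals $y_j^t$ plus terms of higher degree in $\vy$. These $k$ polynomials are independent because their lowest-degree terms are. They form the certificate.
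\item[Step 2.] The certificate is a solution of a linear system with a constant number of equations. It therefore still exists after a substitution $\vx\mapsto\va$, as long as one minor $D$ of the system stays nonzero.
\item[Step 3.] The minor $D$ is a product of sparse polynomials, so a suitable $\va$ can be found in an explicit short list. We do not know $T$, but there are only $\binom nk$ candidates to try.
\end{description}

\subsubsection*{Structure of the paper}

Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:recipe} carries out Steps 1 and 2 for arbitrary polynomials, and Section~\ref{sec:explicit} carries out Step 3.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $\vx_S=\{x_i: i\in S\}$. For a tuple $\vh=(h_1,\dots,h_m)$ and $\ve\in\mathbb{N}^m$, we write $\vh^\ve=\prod_i h_i^{e_i}$ and $|\ve|=\sum_i e_i$. For $T\subseteq[n]$, let $\vy_T$ be the vector of length $n$ whose $j$-th entry is a new variable $y_j$ if $j\in T$, and $0$ otherwise.

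\subsection{Weight assignments for sparse polynomials}

\begin{lemma}\label{lem:sparse}
Let $B\ge2$ be an integer. Let $D\in\F[\vx]$ be a product of nonzero polynomials of degree less than $B$, whose numbers of monomials add up to at most $L$. For a prime $r$, put
\[
\va_r=(s^{w_1},\dots,s^{w_n})\in\F[s]^n,\qquad w_i=B^{i-1}\bmod r.
\]
Then $D(\va_r)\ne0$ for all but at most $Ln\log_2B$ primes $r$.
\end{lemma}

\begin{proof}
Give a monomial $\vx^\ve$ the code $\sum_i e_iB^{i-1}$. At $\va_r$, it becomes a power of $s$ whose exponent is congruent to its code modulo $r$. Within a factor of $D$, the codes are distinct and lie in $[0,B^n)$.

Mark one monomial in each factor, and subtract its code from the codes of the other monomials of that factor. This gives at most $L$ nonzero integers, each with at most $n\log_2B$ prime divisors. If $r$ divides none of them, then no marked monomial is cancelled at $\va_r$. So every factor stays nonzero, and hence so does $D$.
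\end{proof}

\subsection{Inseparable degree}

An algebraic element is \emph{separable} over a field if it is a simple root of its minimal polynomial. We use the same definition of inseparable degree as~\cite{CS19}.

\begin{definition}\label{def:insep}
The \emph{inseparable degree} of a finite extension $\K/\mathbb{E}$ is the least $t\ge1$ such that $\alpha^t$ is separable over $\mathbb{E}$ for all $\alpha\in\K$.

If $\vf$ has algebraic rank $k$, its inseparable degree is the least inseparable degree of $\F(\vx)/\F(\vf,\vx_S)$, where $S\subseteq[n]$ ranges over the sets of size $n-k$ that make this extension algebraic.
\end{definition}

In characteristic zero, $t=1$. In characteristic $p$, the integers $q$ such that $\alpha^q$ is separable for all nonzero $\alpha\in\K$ form a subgroup of $\mathbb{Z}$ that contains a power of $p$. Its generator $t$ is therefore a power of $p$. In both cases, $(u+v)^t=u^t+v^t$.

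\section{A Recipe for Faithful Maps}\label{sec:recipe}

Let $f_1,\dots,f_m\in\F[\vx]$ be arbitrary polynomials of algebraic rank $k\ge1$ and inseparable degree $t$. Fix a set $S$ attaining the minimum in Definition~\ref{def:insep}, and let $T=[n]\setminus S$. Thus $|T|=k$, and
\begin{equation}\label{eq:sep}
x_j^t\text{ is separable over }\F(\vf,\vx_S)\quad\text{for every }j\in T.
\end{equation}
Write $\vy=\{y_j:j\in T\}$ and define
\[
h_i=f_i(\vx+\vy_T)-f_i(\vx)\in\F[\vx][\vy].
\]
Every term of $h_i$ has positive degree in $\vy$. We write $P\equiv Q$ if $P$ and $Q$ agree in all terms of degree at most $t$ in $\vy$.

Let $M$ be the matrix over $\F[\vx]$ with a row for each $\ve\in\mathbb{N}^m$ with $|\ve|\le t$, a column for each monomial $\vy^\vb$ with $|\vb|\le t$, and entries
\[
M[\ve,\vb]=\text{the coefficient of }\vy^\vb\text{ in }\vh^\ve.
\]
It has $N=\binom{k+t}{t}$ columns. We identify a row vector with the polynomial in $\vy$ that has those coefficients.

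\begin{lemma}\label{lem:taylor}
For every $j\in T$, the monomial $y_j^t$ lies in the row span of $M$ over $\F(\vx)$.
\end{lemma}

\begin{proof}
Clear denominators in the minimal polynomial of $x_j^t$ over $\F(\vf,\vx_S)$. By~\eqref{eq:sep}, this gives a polynomial $A(u,v_1,\dots,v_m)$ with coefficients in $\F[\vx_S]$ such that
\[
A(x_j^t,\vf)=0\qquad\text{and}\qquad c:=(\partial_uA)(x_j^t,\vf)\ne0 .
\]
Apply the shift $\vx\mapsto\vx+\vy_T$ to the first identity. The shift fixes the coefficients of $A$, sends $f_i$ to $f_i+h_i$, and sends $x_j^t$ to $x_j^t+y_j^t$. Expanding in the first argument gives
\begin{align*}
0=A(x_j^t+y_j^t,\ \vf+\vh)
&\equiv A(x_j^t,\ \vf+\vh)+y_j^t\cdot(\partial_uA)(x_j^t,\ \vf+\vh)\\
&\equiv A(x_j^t,\ \vf+\vh)+c\,y_j^t,
\end{align*}
because $y_j^{2t}\equiv0$ and $y_j^th_i\equiv0$. Now $A(x_j^t,\vf+\vh)$ is an $\F[\vx]$-linear combination of products $\vh^\ve$, and $\vh^\ve\equiv0$ whenever $|\ve|>t$. Dividing by $c$ proves the lemma.
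\end{proof}

\begin{example}
Over $\F_3$, the polynomials $f_1=x_1^2x_2$ and $f_2=x_1x_2^2$ have a singular Jacobian, and $t=3$. For $j=1$ we can take $A=v_2u-v_1^2$. The proof then gives $f_2\,y_1^3\equiv 2f_1h_1+h_1^2-x_1^3h_2$.
\end{example}

Fix a nonzero minor $D\in\F[\vx]$ of $M$ of the largest possible order.

\begin{lemma}[Recipe]\label{lem:recipe}
Let $\K$ be an extension field of $\F$, and let $\va\in\K^n$ satisfy $D(\va)\ne0$. Then the homomorphism $\Phi:\F[\vx]\to\K[\vy]$ given by $\Phi(f)=f(\va+\vy_T)$ is $\K$-faithful for $\vf$.
\end{lemma}

\begin{proof}
Let $M'$ be $M$ with the $k$ extra rows $y_j^t$, for $j\in T$. Then
\[
\rank M'(\va)\;\le\;\rank M'\;=\;\rank M\;\le\;\rank M(\va).
\]
The first step holds because a substitution cannot raise the rank, the second is Lemma~\ref{lem:taylor}, and the third holds because $D(\va)\neq0$. Hence each $y_j^t$ lies in the row span of $M(\va)$ over $\K$.

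The rows of $M(\va)$ are truncations of products of the polynomials $\Phi(f_i)-f_i(\va)$. So for each $j\in T$, the algebra $\K[\Phi(\vf)]$ contains a polynomial
\[
P_j=y_j^t+(\text{terms of degree greater than }t).
\]
These $k$ polynomials are algebraically independent over $\K$. Indeed, let $Q$ be a nonzero $k$-variate polynomial over $\K$, and let $Q_0$ be its nonzero homogeneous part of lowest degree. Then the lowest-degree part of $Q(P_j:j\in T)$ is $Q_0(y_j^t:j\in T)$, which is nonzero. Thus $\algrank_\K\Phi(\vf)\ge k$, and equality follows from~\eqref{eq:ranks}.
\end{proof}

\section{Explicit Faithful Maps and Applications to PIT}\label{sec:explicit}

We keep the notation of Section~\ref{sec:recipe}, and set
\begin{equation}\label{eq:params}
N=\tbinom{k+t}{t},\qquad B=tNd+1,\qquad L=tNn\sigma+(N\sigma^k)^{tN}.
\end{equation}

\begin{lemma}\label{lem:minor}
Suppose that each $f_i$ has degree at most $d$ and is a product of variable-disjoint $\sigma$-sparse polynomials. Then $D$ is a product of nonzero polynomials of degree less than $B$, whose numbers of monomials add up to at most $L$.
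\end{lemma}

\begin{proof}
The entries of $M$ have degree at most $td$, and $D$ has order at most $N$. So $D$ and all its factors have degree less than $B$.

At most $k$ factors of $f_i$ involve a variable of $\vx_T$. We can therefore write $f_i=c_ig_i$, where $g_i$ is $\sigma^k$-sparse and $c_i\in\F[\vx_S]$ is a product of at most $n$ polynomials that are $\sigma$-sparse. The shift fixes $c_i$, so
\[
h_i=c_i\tilde h_i,\qquad\text{where }\tilde h_i=g_i(\vx+\vy_T)-g_i(\vx).
\]
Let $\tilde M$ be defined like $M$, with $\tilde h_i$ in place of $h_i$. Row $\ve$ of $M$ is $\prod_ic_i^{e_i}$ times row $\ve$ of $\tilde M$. Hence $D$ is the corresponding minor $\tilde D$ of $\tilde M$, multiplied by at most $tN$ of the $c_i$, counted with repetition. The sparse factors of these $c_i$ have at most $tNn\sigma$ monomials in total.

It remains to count the monomials of $\tilde D$. Each monomial of $g_i$ contributes at most one monomial to the coefficient of any given $\vy^\vb$ in $\tilde h_i$. So $\tilde h_i$ has at most $N\sigma^k$ monomials of degree at most $t$ in $\vy$, and each row of $\tilde M$ contains at most $(N\sigma^k)^t$ monomials altogether. A monomial of $\tilde D$ is a product of one monomial from each of its at most $N$ rows. Therefore $\tilde D$ has at most $(N\sigma^k)^{tN}$ monomials.
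\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k=0$, any homomorphism will do, so let $k\ge1$. Define $B$ and $L$ by~\eqref{eq:params}, and let $R=Ln\lceil\log_2B\rceil+1$. For every $T\subseteq[n]$ of size $k$, and every $r$ among the first $R$ primes, the list contains the map
\[
\Phi_{T,r}:\ x_i\longmapsto
\begin{cases}
s^{\,B^{i-1}\bmod r}+y_i&\text{if }i\in T,\\
s^{\,B^{i-1}\bmod r}&\text{if }i\notin T,
\end{cases}
\]
with the variables $y_i$, $i\in T$, renamed $y_1,\dots,y_k$. The list has $\binom nkR=\poly(n,\sigma,\log d)$ members. The primes used are $O(R\log R)$, so it can also be written down in time $\poly(n,\sigma,\log d)$.

Given $\vf$, take $T$ and $D$ from Section~\ref{sec:recipe}, using the true inseparable degree of $\vf$. The quantities in~\eqref{eq:params} increase with $t$, so the conclusion of Lemma~\ref{lem:minor} holds for our $B$ and $L$. By Lemma~\ref{lem:sparse}, one of the first $R$ primes $r$ satisfies $D(\va_r)\ne0$. Since $\Phi_{T,r}(f)=f(\va_r+\vy_T)$, Lemma~\ref{lem:recipe} with $\K=\F(s)$ shows that $\Phi_{T,r}$ is $\F(s)$-faithful for $\vf$.
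\end{proof}

\begin{remark}
The factors of $f_i$ need not be variable-disjoint. It is enough that each variable occurs in at most $\ell=O(1)$ of them. The proof is the same, with $\sigma^{k\ell}$ and $\ell n$ in place of $\sigma^k$ and $n$ in the definition of $L$.
\end{remark}

\subsection{Hitting sets}

\begin{proof}[Proof of Corollary~\ref{cor:pit}]
Let $P=C(\vf)\neq0$, and let $\Phi$ be a faithful map from the list. We first recall why $\Phi(P)\ne0$, as shown in~\cite{BMS13}. Renumber the $f_i$ so that $\Phi(f_1),\dots,\Phi(f_k)$ are independent over $\F$. Then $f_1,\dots,f_k$ form a transcendence basis of $\F(\vf)$. Since $P\neq0$, there is a relation $\sum_jb_j(f_1,\dots,f_k)P^j=0$, where the $b_j$ are polynomials over $\F$ and $b_0\ne0$. If $\Phi(P)$ were zero, applying $\Phi$ would give $b_0(\Phi(f_1),\dots,\Phi(f_k))=0$, a contradiction.

So $\Phi(P)$ is a nonzero polynomial in $s,y_1,\dots,y_k$. Its degree is at most $\Delta d\rho$, where $\rho$ is the largest prime used in the list. It is therefore nonzero at some point of $G^{k+1}$, for any set $G$ of $\Delta d\rho+1$ field elements. Evaluating $(\Phi(x_1),\dots,\Phi(x_n))$ on this grid, for every $\Phi$ in the list, gives the hitting set.
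\end{proof}

\section{Conclusion and open problems}

For products of variable-disjoint sparse polynomials of bounded algebraic rank and inseparable degree, the Kronecker-inspired maps of~\cite{BMS13} already contain a faithful one, and a single minor certifies it. Two questions are not settled by this argument.

\begin{itemize}
\item Can the bound on the inseparable degree be dropped for sparse polynomials? Our list has size exponential in $t$.
\item Are the particular Vandermonde-type maps of~\cite{CS19} also $\F(s)$-faithful? Theorem~\ref{thm:main} provides $\F(s)$-faithful maps in the same settings, but they are different maps and they enumerate subsets of the variables.
\end{itemize}

\end{document}
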